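\documentclass[11pt]{elsarticle}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\DD{\boldsymbol D}
\def\dt{d_\tau}
\def\en{\mathsf e}
\def\sn{\mathsf s}
\def\II{\mathcal I}
\def\GG{\mathcal G}
\def\NN{\mathcal N}
\def\MM{\mathcal M}
\newcommand{\dual}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{frontmatter}

\title{Unconditionally stable partitioning of arbitrary order for the interaction of a fluid with a poroelastic material}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study loosely coupled time advancing schemes for the Stokes equations coupled to the dynamic Biot system. For every $k\ge1$ we construct a scheme of order $k$ whose time step consists of one elasticity problem, one mixed Darcy problem and one Stokes problem. The three problems are independent of each other. We prove an energy estimate that requires no relation between the time step $\tau$ and the mesh size $h$, and no weak coupling condition on the material coefficients. The storage coefficient may vanish, and both the no-slip and the Beavers--Joseph--Saffman conditions are allowed. For smooth solutions and finite elements of degree $r$, the energy error is $O(\tau^k+h^r)$, again with no relation between $\tau$ and $h$. The construction applies Nitsche's method on the structure side of the interface and stabilizes the two flow problems through a recursive time filter. The same analysis gives a preconditioner for the monolithic problem that is uniform in $\tau$ and $h$.
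\end{abstract}

\end{frontmatter}

\section{Introduction}

Blood filtering through an arterial wall and water leaking from a fracture into the surrounding rock are described by the same model: the Stokes equations in a fluid region, coupled across an interface to the Biot equations. This model is assembled from three classical problems, namely viscous flow, Darcy flow and elastodynamics. It is natural to advance it in time by solving each of them once per step, without subiterations. Such schemes are called \emph{loosely coupled}. Their difficulty is that explicit coupling injects energy into the system, sometimes for every time step size \cite{CGN}, while the terms added to absorb this energy tend to destroy accuracy.

Buka\v{c}, Yotov, Zakerzadeh and Zunino \cite{BYZZ}, building on Burman and Fern\'andez \cite{BF}, used Nitsche's method to separate the three problems. Their stability result \cite[Theorem 2]{BYZZ} assumes $\tau\le Ch$ and the weak coupling condition $\alpha^2<\lambda_p s_0$. Here $\alpha$ is the Biot--Willis constant, $\lambda_p$ a Lam\'e coefficient and $s_0$ the storage coefficient. Their bound for the squared time discretization error contains the term $\tau/h$, and it is $O(\tau^{1/2})$ when $\tau\le ch^2$ \cite[Theorem 3]{BYZZ}.

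Much of the later progress relies on Robin transmission conditions, as it does for elastic structures \cite{BDFG,GR}, and keeps the Biot system coupled. Dalal, Durst, Quaini and Yotov \cite{DDQY} proved unconditional stability and, for the quasistatic model, first order accuracy. First order estimates for parallel schemes and the dynamic model are given in \cite{WLC1,HWYZZ1}. At second order, Wang, Lee and \v{C}ani\'c \cite{WLC2} proved stability and convergence for $\tau\le Ch^2$, and Wang and Lee \cite{WL} did so for $\tau\le Ch$ and $s_0>0$. He, Wick, Yue, Zhang and Zheng \cite{HWYZZ2} proved unconditional stability of a second order scheme and verified its order numerically. They also review the limitations of earlier second order methods. A recent splitting into three problems, for a multilayered structure, needs a condition either on the time step or on the coefficients \cite{SBC}.

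The objective of this work is to remove the step restriction, the coefficient restriction and the limit on the order at the same time. For every $k\ge1$ we construct a loosely coupled scheme with the following properties.
\begin{itemize}
\item[-] Each step consists of one elasticity, one Darcy and one Stokes problem, which can be solved concurrently. For $k\le2$ these can be taken to be single stationary problems. For $k\ge3$ each is one step of a Radau IIA method.
\item[-] The scheme is stable for all $\tau,h\le1$, all $s_0\ge0$ and all density ratios, with stabilization parameters independent of $\tau$ and $h$ (Theorem \ref{th:stability}).
\item[-] The error is $O(\tau^k+h^r)$, with a constant that grows linearly with the final time (Theorem \ref{th:convergence}).
\end{itemize}
To our knowledge, an error estimate free of step restrictions is new for every $k\ge2$, even among schemes that leave the Biot system coupled. Unconditional stability appears to be new for $k\ge3$.

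Our scheme differs from that of \cite{BYZZ} in two ways. First, we apply Nitsche's method only in the tangential direction, with the elastic traction and a penalty on displacements. A structure-sided Nitsche coupling was used for a monolithic method in \cite{LKGWH}. For the normal direction we use the pressure multiplier of \cite{AKYZ}. With these choices, the response of the structure over one time step is bounded uniformly in $\tau$ and $h$ (Lemma \ref{l:coupling}). Second, we pass the increment stabilization of \cite{BF,BYZZ} through a time filter, which raises its order at the cost of half of the physical dissipation. The idea of obtaining unconditional stability at high order by tuning a small parameter in the time stepping coefficients is due to Rosales, Seibold, Shirokoff and Zhou \cite{RSSZ}. Their theory concerns problems with a definite implicit part, whereas here the structure has no bulk damping. Lemmas \ref{l:algebra} and \ref{l:structure} overcome this difficulty.

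Section \ref{sec:problem} states the model and Section \ref{sec:fem} its spatial discretization. Section \ref{sec:scheme} presents the scheme, its stability and error analysis, and the preconditioner. The limitations of the results are collected in Section \ref{sec:conclusions}.

\section{Description of the problem}\label{sec:problem}

Let $\Omega_f,\Omega_p\subset\mathbb R^d$, $d=2,3$, be fixed, disjoint, bounded and connected Lipschitz polygons or polyhedra, sharing an interface $\Gamma$ of positive measure. We denote by $n$ and $n_p$ the outward normals to $\Omega_f$ and $\Omega_p$, by $\phi_\parallel$ the tangential part of a vector $\phi$ on $\Gamma$, and by $\DD$ the symmetric gradient. All quantities are nondimensional. For $0<t<T$, the fluid velocity $v$, the fluid pressure $p_f$, the displacement $U$, the filtration velocity $q$ and the pore pressure $p$ satisfy
\begin{align}
&\rho_f\partial_t v-\nabla\cdot\sigma_f=f_f,\qquad \nabla\cdot v=0 &&\text{in }\Omega_f,\label{eq:stokes}\\
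&\rho_p\partial_t w-\nabla\cdot\sigma_p=f_p,\qquad w=\partial_tU &&\text{in }\Omega_p,\label{eq:elast}\\
&s_0\partial_tp+\alpha\nabla\cdot w+\nabla\cdot q=f_d,\qquad q=-\kappa\nabla p &&\text{in }\Omega_p.\label{eq:darcy}
\end{align}
The stresses are $\sigma_f=2\mu_f\DD v-p_fI$ and $\sigma_p=\sigma^E(U)-\alpha pI$, where $\sigma^E(U)=2\mu_p\DD U+\lambda_p(\nabla\cdot U)I$. On $\Gamma$ we impose
\begin{equation}\label{eq:interface}
(v-w-q)\cdot n=0,\quad n\cdot\sigma_fn=-p,\quad \sigma_fn=\sigma_pn,\quad (v-w)_\parallel=-\beta^{-1}(\sigma_fn)_\parallel .
\end{equation}
The coefficients are constants with
\[
\rho_p,\mu_p,\mu_f,\kappa>0,\qquad \rho_f,s_0,\lambda_p,\alpha\ge0,\qquad 0<\beta\le\infty .
\]
Finite $\beta$ gives the Beavers--Joseph--Saffman condition, and $\beta=\infty$ gives the no-slip condition analyzed in \cite{BYZZ}. In terms of the tangential traction $\mathbf t(U):=(\sigma^E(U)n_p)_\parallel$, the last three conditions in \eqref{eq:interface} read
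\begin{equation}\label{eq:traction}
\sigma_pn_p=-\sigma_fn=\mathbf t(U)+p\,n,\qquad (v-w)_\parallel=\beta^{-1}\mathbf t(U).
\end{equation}

On the external boundaries we set $v=0$ on $\Gamma_v$, $U=0$ on $\Gamma_U$ and $p=0$ on $\Gamma_P$. On the respective remaining parts, $\sigma_fn$ is prescribed, $\sigma_pn_p=0$ and $q\cdot n_p=0$. The sets $\Gamma,\Gamma_v,\Gamma_U,\Gamma_P$ are finite unions of segments or polygons and have positive measure; see Remark \ref{r:bc} for other cases. We write $\Sigma:=\partial\Omega_p\setminus\Gamma_P\supset\Gamma$, and we denote by $F(\phi)$ the work of $f_f$ and of the prescribed fluid traction on a velocity $\phi$.

\section{Finite element approximation using Nitsche's method on the structure side}\label{sec:fem}

We fix the orders $k,r\ge1$, a time step $\tau\le1$ and a mesh size $h\le1$. Each subdomain carries a shape-regular, quasi-uniform simplicial mesh of size $h$ that resolves the boundary parts. The meshes need not match on $\Gamma$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ product and norm on a subdomain, and $\|\cdot\|_j$ for the $H^j$ norm. Boundary products and norms carry the name of the boundary part. In this section, $C$ depends only on $k$, $r$, the geometry, the mesh regularity, $\rho_p,\mu_p,\lambda_p,\alpha$ and the penalty parameter $\gamma$ below. We omit the subscript $h$ on discrete unknowns until Section \ref{sec:error}.

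\paragraph{Free flow}
Let $V_h^f\times Q_h^f$ be a conforming Stokes pair. We assume that $V_h^f$ contains the continuous piecewise polynomials of degree $r$ vanishing on $\Gamma_v$, and that $Q_h^f$ contains the constants and approximates $H^r$ functions to order $h^r$. The pair is assumed uniformly inf-sup stable, both as it stands and when restricted to velocities vanishing on $\partial\Omega_f$ and pressures of zero mean. The Taylor--Hood and MINI elements are the usual examples \cite{BBF}. The discretely divergence-free subspace of $V_h^f$ is denoted by $Z_h$.

\paragraph{Darcy flow}
Let $V_h^p$ be the Brezzi--Douglas--Marini space of degree $r$, without boundary conditions. Let $Q_h^p$ consist of the discontinuous polynomials of degree $r-1$ in $\Omega_p$, and $\hat Q_h$ of those of degree $r$ on the faces in $\Sigma$. For $P=(p,\hat p)\in Q_h^p\times\hat Q_h$ we define $GP\in V_h^p$ by
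\begin{equation}\label{eq:grad}
(GP,\chi)=-(p,\nabla\cdot\chi)+\dual{\hat p}{\chi\cdot n_p}_\Sigma\qquad\forall\chi\in V_h^p .
\end{equation}
Then $q=-\kappa GP$ is the mixed form of Darcy's law. We recall the discrete Poincar\'e and trace inequality
\begin{equation}\label{eq:poincare}
\|p\|+\|\hat p\|_\Sigma\le C\|GP\| .
\end{equation}
To obtain it, integrate \eqref{eq:grad} by parts on each element and prescribe the degrees of freedom of $\chi$. This bounds by $C\|GP\|$ the elementwise gradient of $p$, as well as $h^{-1/2}$ times the $L^2$ norms of the jumps of $p$, of $p|_{\Gamma_P}$ and of $(\hat p-p)|_\Sigma$. Nodal averaging \cite{KP} then gives $p^c\in H^1(\Omega_p)$, vanishing on $\Gamma_P$, with $\|p^c\|_1+h^{-1}\|p-p^c\|\le C\|GP\|$, and \eqref{eq:poincare} follows.

\paragraph{Structure}
Let $W_h\subset V_h^p$ be the space of continuous vector fields of degree $r$ vanishing on $\Gamma_U$. The tangential condition is enforced on
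\[
\Gamma_*:=\Gamma\ \text{ if } h\ge\tau^{2k},\qquad
\Gamma_*:=\{\mathbf x\in\Gamma:\operatorname{dist}(\mathbf x,\Gamma_U)\ge\tau^{2k}\}\ \text{ if } h<\tau^{2k}.
\]
The second case concerns only meshes much finer than accuracy requires. It keeps the estimates uniform as $h\to0$ at fixed $\tau$ when the clamped boundary touches the interface.

Let $Y_h\subset L^2(\Gamma_*)^d$ be spanned by the fields $\phi_\parallel$, $\xi_\parallel$ and $\mathbf t(\xi)$ with $\phi\in V_h^f$ and $\xi\in W_h$. We introduce a tangential interface displacement $\eta\in Y_h$ and the form
\begin{multline*}
a_h((U,\eta),(\xi,\zeta)):=(\sigma^E(U),\DD\xi)-\dual{\mathbf t(U)}{\xi_\parallel-\zeta}_{\Gamma_*}-\dual{\mathbf t(\xi)}{U_\parallel-\eta}_{\Gamma_*}\\
+\gamma\mu_ph^{-1}\dual{U_\parallel-\eta}{\xi_\parallel-\zeta}_{\Gamma_*}.
\end{multline*}
By the inverse trace and Korn inequalities, we can fix $\gamma$, independently of $\tau$ and $h$, so that $a_h((\xi,\zeta),(\xi,\zeta))$ is uniformly equivalent to $\|\xi\|_1^2+h^{-1}\|\xi_\parallel-\zeta\|_{\Gamma_*}^2$ on $W_h\times Y_h$. The discrete traction and the pressure load are
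\[
\mathbf t_h(U,\eta):=\mathbf t(U)-\gamma\mu_ph^{-1}(U_\parallel-\eta),\qquad
b(P,\xi):=\alpha(p,\nabla\cdot\xi)+\dual{\hat p}{\xi\cdot n}_\Gamma .
\]
Note that $a_h((U,\eta),(0,\zeta))=\dual{\mathbf t_h(U,\eta)}{\zeta}_{\Gamma_*}$.

\paragraph{The semi-discrete problem}
We collect the flow unknowns in $x=(v,P)\in X:=Z_h\times Q_h^p\times\hat Q_h$, with test functions $y=(\phi,\Psi)$, $\Psi=(\psi,\hat\psi)$. The structure unknowns are $z=(w,U,\eta)\in H:=W_h\times W_h\times Y_h$, with the Hilbert norm
\[
\|z\|_H^2:=\rho_p\|w\|^2+a_h((U,\eta),(U,\eta)).
\]
We define linear maps $A:H\to H$ and $B:X\to H$ by $Az+Bx=(\dot w,\dot U,\dot\eta)$, where
\begin{equation}\label{eq:AB}
\begin{gathered}
\rho_p(\dot w,\xi)=-a_h((U,\eta),(\xi,0))+b(P,\xi)\quad\forall\xi\in W_h,\\
\dot U=w,\qquad \dot\eta=v_\parallel-\beta^{-1}\mathbf t_h(U,\eta).
\end{gathered}
\end{equation}
With the isometry $\Theta(w,U,\eta):=(-w,U,\eta)$, direct computation gives
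\begin{equation}\label{eq:dissipative}
(Az,z)_H=-\beta^{-1}\|\mathbf t_h(U,\eta)\|_{\Gamma_*}^2\le0,\qquad A^*=\Theta A\Theta,
\end{equation}
\begin{equation}\label{eq:Bstar}
\dual{B^*z}{y}:=(z,By)_H=b(\Psi,w)+\dual{\mathbf t_h(U,\eta)}{\phi}_{\Gamma_*}.
\end{equation}
The mass, dissipation, Stokes--Darcy coupling and stabilization operators from $X$ to $X'$ are
\begin{align*}
\dual{Mx}{y}&:=\rho_f(v,\phi)+s_0(p,\psi),\\
\dual{Kx}{y}&:=2\mu_f(\DD v,\DD\phi)+\kappa(GP,G\Psi),\\
\dual{Jx}{y}&:=\dual{\hat p}{\phi\cdot n}_\Gamma-\dual{\hat\psi}{v\cdot n}_\Gamma,\\
\dual{Sx}{y}&:=\dual{v}{\phi}_\Gamma+\tau^{1/2}(\DD v,\DD\phi)+\dual{\hat p}{\hat\psi}_\Sigma+\tau(GP,G\Psi).
\end{align*}
We write $\|\cdot\|_M$, $\|\cdot\|_K$, $\|\cdot\|_S$ for the induced (semi)norms, and $\|\cdot\|_{K'}$, $\|\cdot\|_{S'}$ for the dual norms. The operator $J$ is skew and $\|Jx\|_{S'}\le\|x\|_S$. By \eqref{eq:poincare} and the trace and Korn inequalities,
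\begin{equation}\label{eq:nu}
\nu\|x\|_S^2\le\|x\|_K^2,\qquad\text{where }\nu:=C^{-1}\min\{\mu_f,\kappa\}.
\end{equation}
Let $\dual fy:=F(\phi)+(f_d,\psi)$, and let $g\in H$ be given by $(g,z)_H=(f_p,w)$. The semi-discrete problem is
\begin{equation}\label{eq:SDP}
M\partial_tx+Kx+Jx+B^*z=f,\qquad \partial_tz=Az+Bx+g .
\end{equation}

The operator $B$ is not bounded uniformly in $h$. The next two lemmas provide a substitute. We set $|\xi|_\tau:=\tau^{-1/2}\|\xi\|+\tau^{1/2}\|\xi\|_1$.

\begin{lemma}\label{l:lifting}
For every $y=(\phi,\Psi)\in X$ there is $\xi\in W_h$ such that
\[
|\xi|_\tau+(\tau/h)^{1/2}\|\xi-\phi\|_{\Gamma_*}\le C\|y\|_S .
\]
\end{lemma}

The proof is given at the end of this section.

\begin{lemma}\label{l:coupling}
There is a constant $\Lambda$, independent of $\tau,h,\rho_f,\mu_f,s_0,\kappa$ and $\beta$, such that for all $z\in H$ and $x\in X$,
\begin{align}
\|B^*z\|_{S'}&\le\Lambda\big(\tau^{-1/2}\|z\|_H+\tau^{1/2}\|Az+Bx\|_H+\|x\|_S\big),\label{eq:output}\\
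\|(I-\tau A)^{-1}Bx\|_H&\le3\Lambda\tau^{-1/2}\|x\|_S .\label{eq:input}
\end{align}
\end{lemma}

\begin{proof}
Any $\xi\in W_h$ is admissible in \eqref{eq:grad}, and $\|\xi\|_{\partial\Omega_p}^2\le C\|\xi\|\|\xi\|_1\le C|\xi|_\tau^2$. Hence
\begin{equation}\label{eq:bbound}
|b(P,\xi)|\le\alpha\|GP\|\|\xi\|+(1+\alpha)\|\hat p\|_\Sigma\|\xi\|_{\partial\Omega_p}\le C\|x\|_S|\xi|_\tau .
\end{equation}
Write $\dot z=Az+Bx$. Given $y\in X$, take $\xi$ from Lemma \ref{l:lifting}. By \eqref{eq:Bstar} and \eqref{eq:AB},
\[
\dual{B^*z}{y}=b(\Psi,w)+a_h((U,\eta),(\xi,\phi_\parallel))+\rho_p(\dot w,\xi)-b(P,\xi).
\]
The four terms are bounded by $C\|y\|_S$ times $|w|_\tau$, $\tau^{-1/2}\|z\|_H$, $\tau^{1/2}\|\dot z\|_H$ and $\|x\|_S$, respectively. Since $\|w\|_1=\|\dot U\|_1\le C\|\dot z\|_H$, this proves \eqref{eq:output}.

By \eqref{eq:dissipative}, $Q:=(I-\tau A)^{-1}$ is a contraction. Let $\|z'\|_H=1$ and $z=\Theta Q^*z'$. Then $\|z\|_H\le1$ and $\tau\|Az\|_H=\|(Q^*-I)z'\|_H\le2$. Using \eqref{eq:Bstar}, and then \eqref{eq:output} with $x=0$, we get
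\[
(QBx,z')_H=(Bx,\Theta z)_H=\dual{B^*z}{(v,-P)}\le3\Lambda\tau^{-1/2}\|x\|_S .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:lifting}]
If $\tau\le h$, take $\xi=0$. Assume now that $h<\tau$, and extend $\phi$ boundedly to $H^1(\mathbb R^d)^d$.

Let $d_\Gamma$ and $d_U$ be the distances to $\Gamma$ and $\Gamma_U$. The closures of these sets are finite unions of convex polytopes, and their intersection lies in a nonempty finite union of points ($d=2$) or lines ($d=3$). Let $d_0$ be the distance to this union. The distance to a nonempty intersection of two convex polytopes is at most a constant times the sum of the distances to each \cite{Hoffman}. Therefore
\begin{equation}\label{eq:geometry}
d_0\le C(d_\Gamma+d_U)\ \text{ in }\overline{\Omega}_p,\qquad\text{and hence}\qquad|\Gamma\setminus\Gamma_*|\le C\tau^{2k}.
\end{equation}
For $0<a<2$ we have $\int_{\Omega_p}d_0^{\,a-2}|\phi|^2\le C_a\|\phi\|_1^2$. This follows from H\"older's inequality and the embedding of $H^1(\mathbb R^2)$ in every $L^s$ with $2\le s<\infty$, applied for $d=3$ in the planes orthogonal to each line. With $\ell:=\max\{h,\tau^{2k}\}$ and $a=1/(4k)$ we obtain
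\begin{equation}\label{eq:hardy}
\mathcal W:=\|\phi\|_1^2+\int_{\Omega_p}\frac{|\phi|^2}{(d_0+\ell)^2}\le C\ell^{-a}\|\phi\|_1^2\le C\tau^{-1/2}\|\phi\|_1^2 .
\end{equation}
Next, cover $\{d_\Gamma<\tau\}$ by balls of radius $2\tau$, centered on $\Gamma$ and with bounded overlap. Each contains a flat piece of $\Gamma$ of measure at least $C^{-1}\tau^{d-1}$. The scaled Poincar\'e and trace inequalities on these balls give
\begin{equation}\label{eq:strip}
\tau^{-1}\int_{\{d_\Gamma<\tau\}}|\phi|^2\le C\big(\|\phi\|_\Gamma^2+\tau\|\phi\|_1^2\big).
\end{equation}

Set $u:=\chi_1\chi_2\phi$ in $\Omega_p$, where $\chi_1:=\max\{0,1-d_\Gamma/\tau\}$ and $\chi_2:=\min\{1,d_U/(d_\Gamma+\ell)\}$. Then $u=0$ on $\Gamma_U$ and $u=\phi$ on $\Gamma\cap\{d_U\ge\ell\}$. Where $\chi_2<1$ we have $d_U<d_\Gamma+\ell$, so that $|\nabla\chi_2|\le2/(d_\Gamma+\ell)\le C/(d_0+\ell)$. By \eqref{eq:strip}, $|u|_\tau^2\le C(\|\phi\|_\Gamma^2+\tau\mathcal W)$. Since $h<\tau$, the Scott--Zhang interpolant $\xi\in W_h$ of $u$ \cite{SZ} satisfies
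\[
|\xi|_\tau+(\tau/h)^{1/2}\|\xi-u\|_\Gamma\le C|u|_\tau .
\]
If $h<\tau^{2k}$, then $u=\phi$ on $\Gamma_*$. Otherwise $\ell=h$, and $u$ differs from $\phi$ on $\Gamma$ only on faces of elements where $d_0\le Ch$. There $|u-\phi|\le|\phi|$, and the elementwise trace inequality gives $h^{-1}\|u-\phi\|_\Gamma^2\le C\mathcal W$. Finally, $\|\phi\|_\Gamma^2+\tau\mathcal W\le C\|y\|_S^2$ by \eqref{eq:hardy} and Korn's inequality $\|\phi\|_1\le C(\|\DD\phi\|+\|\phi\|_\Gamma)$.
\end{proof}

\section{A loosely coupled scheme of arbitrary order}\label{sec:scheme}

Let $t_n=n\tau$, $I_n=(t_{n-1},t_n]$, $T=t_N$ and $\delta u(t):=u(t)-u(t-\tau)$. We treat two time discretizations together. Each consists of a class of \emph{discrete functions}, a derivative $\dt$ and an interpolation $\pi$.
\begin{description}
\item[(R)] \emph{Radau IIA, any $k\ge1$}, in discontinuous Galerkin form \cite{Thomee}. Discrete functions are polynomials of degree $k-1$ on each $I_n$, and $\pi$ interpolates at the $k$ right Radau points. With $[u]_n:=u(t_n^+)-u(t_n)$,
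\[
\dt u:=\partial_tu+\tau^{-1}\chi_0\big((t-t_{n-1})/\tau\big)[u]_{n-1}\quad\text{on }I_n .
\]
Here $\chi_0$ is the polynomial of degree $k-1$ such that $\int_0^1\chi_0\varphi=\varphi(0)$ for all polynomials $\varphi$ of degree at most $k-1$. For $k=1$ this is the backward Euler method.
\item[(B)] \emph{BDF2, $k=2$.} Discrete functions are constant on each $I_n$, $\pi u|_{I_n}=u(t_n)$, and $\dt:=\tau^{-1}(\delta+\frac12\delta^2)$.
\end{description}
In both cases $\dt$ and $\pi$ commute with $\delta$, and $\pi$ is bounded in $L^\infty(I_n)$. Moreover $\dt\pi u=\pi\partial_tu$ if $u$ is a polynomial of degree $k$. For (R) this holds because $u-\pi u$ then vanishes at every $t_n$ and is orthogonal on $I_n$ to polynomials of degree $k-2$. Taylor's formula gives, in any seminorm,
\begin{equation}\label{eq:truncation}
\|\dt\pi u-\pi\partial_tu\|_{L^\infty(I_n)}\le C\tau^k\|\partial_t^{k+1}u\|_{L^\infty(t_{n-2},t_n)} .
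\end{equation}

Put $m:=k+2$, and suppose that starting values of $x$ and $z$ are given on $(-t_m,0]$. All coupling terms are evaluated by the extrapolation
\[
E:=I-\delta^m ,
\]
which uses only the $m$ previous intervals. For $\theta>0$, the filtered increment $Rx:=\varsigma_k$ is defined by
\begin{equation}\label{eq:filter}
\varsigma_1=\delta^kx,\qquad(\delta+\theta)\varsigma_{j+1}=\varsigma_j\quad(1\le j<k)\qquad\text{for }t>0,
\end{equation}
with all $\varsigma_j=0$ for $t\le0$. On $I_n$, $Rx$ equals $(1+\theta)^{1-k}x$ plus known terms. Let $L>0$ be a stabilization weight.

\medskip
\noindent{\bf Algorithm.} On each interval $I_n$ solve the following three independent problems, for all test functions in the corresponding spaces.
\begin{description}
\item[(1)] \emph{Structure:} find $(w,U,\eta)$ such that $\dt U=w$, $\ \dt\eta+\beta^{-1}\mathbf t_h(U,\eta)=Ev_\parallel$ and
\[
\rho_p(\dt w,\xi)+a_h((U,\eta),(\xi,0))=b(EP,\xi)+(\pi f_p,\xi).
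\]
\item[(2)] \emph{Darcy flow:} find $P$, and $q=-\kappa GP$, such that
\begin{multline*}
s_0(\dt p,\psi)+(\kappa GP+L\tau\,GRP,G\Psi)+L\dual{R\hat p}{\hat\psi}_\Sigma\\
=(\pi f_d,\psi)-b(\Psi,Ew)+\dual{Ev\cdot n}{\hat\psi}_\Gamma .
\end{multline*}
\item[(3)] \emph{Free flow:} find $(v,p_f)$ with values in $Z_h\times Q_h^f$ such that, for $\phi\in V_h^f$,
\begin{multline*}
\rho_f(\dt v,\phi)+(2\mu_f\DD v+L\tau^{1/2}\DD Rv,\DD\phi)+L\dual{Rv}{\phi}_\Gamma-(p_f,\nabla\cdot\phi)\\
=\pi F(\phi)-\dual{E\hat p}{\phi\cdot n}_\Gamma-\dual{E\mathbf t_h(U,\eta)}{\phi}_{\Gamma_*}.
\end{multline*}
\end{description}
In (1) the unknown $\eta$ can be eliminated pointwise. Problems (2) and (3) are ordinary mixed Darcy and Stokes problems with Robin boundary conditions and an increased conductivity or viscosity. In operator form the algorithm reads
\begin{equation}\label{eq:scheme}
\begin{aligned}
M\dt x+Kx+LSRx+JEx+B^*Ez&=f_\tau,\\
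\dt z-Az-BEx&=g_\tau,
\end{aligned}
\end{equation}
with $f_\tau=\pi f$ and $g_\tau=\pi g$.

\subsection{Stability analysis}

In this subsection $C$ depends only on $k$ and $\Lambda$. For a spatial norm $\|\cdot\|_V$ we denote by $\|u\|_{V,n}$ and $\|u\|_{V,I_n}$ the norms of $L^2(0,t_n;V)$ and $L^2(I_n;V)$. A discrete function is called \emph{causal} if it vanishes for $t\le0$.

For causal $z$ we have $\|\dt z\|_{H,n}\le C\tau^{-1}\|z\|_{H,n}$, and the classical energy identities give
\begin{equation}\label{eq:en}
\en_n(z)^2:=2\int_0^{t_n}(\dt z,z)_H=
\begin{cases}
\|z(t_n)\|_H^2+\sum_{j=0}^{n-1}\|[z]_j\|_H^2&\text{(R)},\\[4pt]
\frac12\big(\|z(t_n)\|_H^2+\|(z+\delta z)(t_n)\|_H^2+\tau^{-1}\|\delta^2z\|_{H,n}^2\big)&\text{(B)}.
\end{cases}
\end{equation}
Similarly, for causal $u$ with values in $X$,
\begin{equation}\label{eq:sn}
\sn_n(u)^2:=2\int_0^{t_n}\dual{S\delta u}{u}=\|u\|_{S,I_n}^2+\|\delta u\|_{S,n}^2 .
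\end{equation}
We set $\en(z):=\max_{n\le N}\en_n(z)$ and $\sn(u):=\max_{n\le N}\sn_n(u)$.

The first lemma shows that the filtered increment stabilizes almost as well as the first order increment $\delta$.

\begin{lemma}\label{l:filter}
On causal functions, $(\delta+\theta)^{-1}$ has norm at most $\theta^{-1}$ with respect to $\|\cdot\|_{S,n}$, and
\[
\int_0^{t_n}\dual{SRu}{u}\ge\tfrac12\sn_n(u)^2-(k-1)\theta\|u\|_{S,n}^2 .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:sn}, $\|(\delta+\theta)u\|_{S,n}^2\ge\|\delta u\|_{S,n}^2+\theta^2\|u\|_{S,n}^2$. This proves the first claim and shows that $\Phi:=\delta(\delta+\theta)^{-1}$ is a contraction. Since $\delta\Phi=\delta-\theta\Phi$, we have $R=\delta\Phi^{k-1}=\delta-\theta\sum_{j=1}^{k-1}\Phi^j$, and the second claim follows.
\end{proof}

For (B), the energy \eqref{eq:en} directly controls a difference of $z$. For (R) it controls only the jumps, and we need the following algebraic fact.

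\begin{lemma}\label{l:algebra}
In case (R), let $Q$ be a linear contraction on $H$, let $z$ be causal, and set $\varrho:=(I-Q)z+\tau Q\partial_tz$ on each $I_n$. Then
\begin{align}
\sup_{I_n}\|z\|_H&\le C\big(\|z(t_n)\|_H+\tau^{-1/2}\|\varrho\|_{H,I_n}\big),\label{eq:alg1}\\
\tau^{-1/2}\|\delta^kz\|_{H,N}&\le C\big(\en(z)+\tau^{-1/2}\|\varrho\|_{H,N}\big).\label{eq:alg2}
\end{align}
\end{lemma}

\begin{proof}
Write $\bar Q=I-Q$, and let $\partial=\tau\partial_t$ act on each interval. The operators $Q,\bar Q,\partial$ commute and are bounded by $C$ on discrete functions in $L^2(I_n;H)$. Since $\partial^k=0$,
\[
\bar Q^kz=\big(\bar Q^k-(-Q\partial)^k\big)z=\sum_{j=0}^{k-1}\bar Q^j(-Q\partial)^{k-1-j}\varrho .
\]
We also have $\partial z=\partial\bar Qz-\bar Qz+\varrho$. Consequently
\begin{equation}\label{eq:alg3}
\|\bar Q^kz\|_{H,I_n}\le C\|\varrho\|_{H,I_n},\qquad
\|\partial z\|_{H,I_n}\le C\|\bar Qz\|_{H,I_n}+\|\varrho\|_{H,I_n}.
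\end{equation}
For $t\in I_n$ we can write $z(t)=z(t_n)-\int_t^{t_n}\partial_tz$ and $\delta z(t)=[z]_{n-1}+\int_{t-\tau}^t\partial_tz$. With the second bound in \eqref{eq:alg3}, these identities give
\begin{align*}
\|z\|_{H,I_n}&\le C\|\bar Qz\|_{H,I_n}+\|\varrho\|_{H,I_n}+\tau^{1/2}\|z(t_n)\|_H,\\
\|\delta z\|_{H,N}&\le C\|\bar Qz\|_{H,N}+\|\varrho\|_{H,N}+\tau^{1/2}\en(z).
\end{align*}
For $j=0,\dots,k-1$, apply the first inequality to $\bar Q^jz$ and the second to $\delta^{k-1-j}\bar Q^jz$. The last two terms of each inequality grow by at most a factor $2^{k-1}$. Chaining the resulting inequalities leaves only $\bar Q^kz$, which is bounded by \eqref{eq:alg3}. This proves \eqref{eq:alg2} and, after an inverse inequality in time, \eqref{eq:alg1}.
\end{proof}

We now bound the force exerted by the structure. The input $u_0$ below will account for the starting values.

\begin{lemma}\label{l:structure}
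Let $z,u,u_0,g$ be causal, with $u_0=0$ for $t>t_m$, and suppose that $\dt z=Az+B(u+u_0)+g$ on $(0,T]$. Set
\[
\GG:=\|u_0\|_{S,N}+\|g\|_{L^1(0,T;H)},\qquad\NN:=\en(z)+\sn(u)+\GG .
\]
Then
\begin{gather}
\sup_{(0,T]}\|z\|_H+\|\delta^{k+1}B^*z\|_{S',N}\le C\NN,\label{eq:force}\\
\tfrac12\en_n(z)^2\le\int_0^{t_n}\dual{B^*z}{u}+C\GG\NN\qquad(1\le n\le N).\label{eq:passive}
\end{gather}
\end{lemma}

\begin{proof}
An inverse inequality in time gives $\tau^{1/2}\|g\|_{H,N}\le C\GG$. We first show that
\begin{equation}\label{eq:diffz}
\sup_{(0,T]}\|z\|_H+\tau^{-1/2}\|\delta^{k+1}z\|_{H,N}\le C\NN .
\end{equation}
In case (B) this follows from \eqref{eq:en}. In case (R) we use Lemma \ref{l:algebra} with $Q=(I-\tau A)^{-1}$. Since $I-Q=-\tau QA$, on $I_n$ we have
\[
\varrho=\tau Q(\partial_tz-Az)=Q\big(\tau B(u+u_0)+\tau g-\chi_0[z]_{n-1}\big).
\]
By \eqref{eq:input},
\[
\tau^{-1/2}\|\varrho\|_{H,I_n}\le C\big(\|u+u_0\|_{S,I_n}+\tau^{1/2}\|g\|_{H,I_n}+\|[z]_{n-1}\|_H\big).
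\]
The right hand side is at most $C\NN$, so \eqref{eq:alg1} bounds the first term in \eqref{eq:diffz}. The function $\delta z$ solves the same equation with data $\delta u,\delta u_0,\delta g$. For this function, the squares of the right hand sides sum over $n$ to at most $C\NN^2$, because $\|\delta u\|_{S,N}\le\sn(u)$. As $\en(\delta z)\le2\en(z)$, estimate \eqref{eq:alg2} applied to $\delta z$ completes the proof of \eqref{eq:diffz}.

Next we apply \eqref{eq:output} to $\delta^{k+1}z$ and $\delta^{k+1}(u+u_0)$, and integrate in time:
\[
\|\delta^{k+1}B^*z\|_{S',N}\le\Lambda\big(\tau^{-1/2}\|\delta^{k+1}z\|_{H,N}+\tau^{1/2}\|\dt\delta^{k+1}z-\delta^{k+1}g\|_{H,N}+\|\delta^{k+1}(u+u_0)\|_{S,N}\big).
\]
Each term is at most $C\NN$, by \eqref{eq:diffz} and the bound $C\tau^{-1}$ for $\dt$. This proves \eqref{eq:force}.

Finally, testing the equation with $z$ and using \eqref{eq:dissipative}, we get
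\[
\tfrac12\en_n(z)^2\le\int_0^{t_n}\big(\dual{B^*z}{u}+\dual{B^*z}{u_0}+(g,z)_H\big).
\]
The term with $g$ is at most $C\GG\NN$ by \eqref{eq:force}. The term with $u_0$ involves only the first $j=\min\{m,n\}$ intervals, on which $\delta^{-1}$ is a sum of at most $m$ shifts. Hence $\|B^*z\|_{S',j}\le m^{k+1}\|\delta^{k+1}B^*z\|_{S',j}\le C\NN$, and \eqref{eq:passive} follows.
\end{proof}

With zero data, \eqref{eq:passive} and \eqref{eq:force} imply $z=0$. Thus problem (1), a square linear system, is uniquely solvable. So are problems (2) and (3), because $K$ is positive definite and the Stokes pair is inf-sup stable.

We measure the starting values by
\[
\II(x,z):=\sup_{(-t_m,0]}\big(\|x\|_M+\|z\|_H\big)+\Big(\int_{-t_m}^0\|x\|_K^2+\|B^*z\|_{K'}^2\Big)^{1/2}.
\]

\begin{theorem}\label{th:stability}
There are constants $L_0$ and $C_1$, depending only on $k$ and $\Lambda$, with the following property. Suppose that
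\begin{equation}\label{eq:parameters}
L\ge L_0,\qquad\theta>0,\qquad2(k-1)L\theta\le\nu .
\end{equation}
Then, for all $\tau,h\le1$, all $N$, and all discrete loads and starting values, the solution of \eqref{eq:scheme} satisfies
\begin{equation}\label{eq:stability}
\max_{1\le n\le N}\|x(t_n)\|_M+\sup_{(0,T]}\|z\|_H+\|x\|_{K,N}
\le C_1\big(\|f_\tau\|_{K',N}+\|g_\tau\|_{L^1(0,T;H)}\big)+C_2\,\II(x,z),
\end{equation}
where $C_2$ depends only on $k,\Lambda,\nu,L,\theta$. In particular, $L_0$ and $C_1$ are independent of $\rho_f,\mu_f,s_0,\kappa$ and $\beta$.
\end{theorem}

\begin{proof}
\emph{Step 1: starting values.} Write $\II=\II(x,z)$. In every term of \eqref{eq:scheme} except $M\dt x$, we replace $x$ and $z$ by their causal parts and move the starting values to the data. This has three effects.
\begin{itemize}
\item[-] The term $\dt z$ changes $g_\tau$ on $(0,t_2]$, by at most $C\II$ in $L^1(0,T;H)$.
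\item[-] The term $BEx$ produces an input $Bu_0$ supported in $(0,t_m]$, with $\|u_0\|_{S,N}\le C\nu^{-1/2}\II$.
\item[-] The terms $JEx$, $B^*Ez$ and $LSRx$ change $f_\tau$ by at most $C(1+\nu^{-1}+L\theta^{1-k}\nu^{-1})\II$ in $\|\cdot\|_{K',N}$, by \eqref{eq:nu} and Lemma \ref{l:filter}.
\end{itemize}
Call the modified loads $f$ and $g$, and define $\GG$ as in Lemma \ref{l:structure}. For the mass term, the identities behind \eqref{eq:en}, now with nonzero starting values, give
\begin{equation}\label{eq:mass}
\int_0^{t_n}\dual{M\dt x}{x}\ge\tfrac14\|x(t_n)\|_M^2-\tfrac52\II^2 .
\end{equation}
It suffices to bound the left hand side of \eqref{eq:stability} by $C(\mathcal D+\GG)$, where $\mathcal D^2:=\|f\|_{K',N}^2+\frac52\II^2$.

\emph{Step 2: comparison with an implicitly driven structure.} Let $\tilde z$ and $z_0$ be the causal solutions of
\[
\dt\tilde z=A\tilde z+B(x+u_0)+g,\qquad\dt z_0=Az_0+Bu_0+g .
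\]
By uniqueness, $z=E(\tilde z-z_0)+z_0=E\tilde z+\delta^mz_0$. Estimate \eqref{eq:passive} with $u=0$ gives $\en(z_0)\le C\GG$. Since $E^2=I-\delta^m(I+E)$, the explicit terms can be written as
\[
JEx+B^*Ez=Jx+B^*\tilde z-\delta\omega,\qquad
\omega:=\delta^{k+1}\big(Jx+(I+E)B^*\tilde z-EB^*z_0\big).
\]
Set $\en=\en(\tilde z)$ and $\sn=\sn(x)$. Applying \eqref{eq:force} to $\tilde z$ and $z_0$, we obtain
\begin{equation}\label{eq:omega}
\sup_{(0,T]}\|z\|_H+\|\omega\|_{S',N}\le C(\en+\sn+\GG).
\end{equation}
Summation by parts bounds the energy injected by the splitting:
\begin{equation}\label{eq:defect}
\int_0^{t_n}\dual{\delta\omega}{x}=\int_{I_n}\dual{\omega}{x}-\int_0^{t_{n-1}}\dual{\omega(t)}{\delta x(t+\tau)}\,dt\le\|\omega\|_{S',n}\,\sn_n(x).
\end{equation}

\emph{Step 3: energy estimate.} We test the first equation of \eqref{eq:scheme} with $x$ and integrate over $(0,t_n)$. By Lemma \ref{l:filter}, \eqref{eq:nu} and \eqref{eq:parameters}, the stabilization contributes at least $\frac L2\sn_n(x)^2-\frac12\|x\|_{K,n}^2$. We also have $\dual{Jx}{x}=0$ and $\dual fx\le\|f\|_{K'}^2+\frac14\|x\|_K^2$. Together with \eqref{eq:mass}, \eqref{eq:omega}, \eqref{eq:defect}, and \eqref{eq:passive} for $\tilde z$, this gives
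\begin{equation}\label{eq:energy}
\tfrac14\|x(t_n)\|_M^2+\tfrac14\|x\|_{K,n}^2+\tfrac12\en_n(\tilde z)^2+\tfrac L2\sn_n(x)^2\le\mathcal D^2+C_*(\sn+\GG)(\en+\sn+\GG)
\end{equation}
for all $n\le N$, where $C_*\ge1$ depends only on $k$ and $\Lambda$. We maximize the third and fourth terms separately over $n$, add the results and use Young's inequality:
\[
\tfrac12\en^2+\tfrac L2\sn^2\le2\mathcal D^2+\tfrac14\en^2+12C_*^2(\sn^2+\GG^2).
\]
For $L\ge L_0:=48C_*^2$ it follows that $\en+\sn\le C(\mathcal D+\GG)$. Substituting this into \eqref{eq:energy} and \eqref{eq:omega} completes the proof.
\end{proof}

\subsection{Error analysis}\label{sec:error}

From now on $v,p_f,U,w,p,q$ denote the exact solution, and the computed solution carries the subscript $h$. The constant $C$ may depend on $L$, $\theta$ and the coefficients. It is independent of $\tau,h,T$ and $\beta$, and it stays bounded as $s_0\to0$ or $\rho_f\to0$.

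\begin{assumption}\label{a:regularity}
The solution of \eqref{eq:stokes}--\eqref{eq:interface} satisfies $U\in C^{k+2}([0,T];H^{r+1})$, $v,p\in C^{k+1}([0,T];H^{r+1})$ and $p_f\in C([0,T];H^r)$. We denote the sum of the corresponding norms by $\MM$.
\end{assumption}

We first define projections of the solution. Let $I_h$ be the Lagrange interpolant and $I_q$ the canonical interpolant onto $V_h^p$. Let $\Pi$, $\hat\Pi$, $\Pi_Y$, $\Pi_f$ be the $L^2$ projections onto $Q_h^p$, $\hat Q_h$, $Y_h$, $Q_h^f$. For divergence-free $v$ there is $I_fv\in Z_h$, depending linearly on $v$, with
\begin{equation}\label{eq:If}
\|v-I_fv\|_1+h^{-1/2}\|v-I_fv\|_\Gamma\le Ch^r\|v\|_{r+1}.
\end{equation}
Indeed, $I_hv$ satisfies this bound, and its net flux is $O(h^{r+1/2})$. We remove the flux with a multiple of a bounded discrete field of unit flux, and then remove the discrete divergence with a correction vanishing on $\partial\Omega_f$. The two inf-sup conditions provide these fields.

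We define $(U^*,\eta^*)\in W_h\times Y_h$ by
\begin{equation}\label{eq:ritz}
a_h((U^*,\eta^*),(\xi,\zeta))=(\sigma^E(U),\DD\xi)-\dual{\mathbf t(U)}{\xi}_\Gamma+\dual{\mathbf t(U)}{\zeta}_{\Gamma_*}\quad\forall(\xi,\zeta)\in W_h\times Y_h,
\end{equation}
and we set $P^*:=(\Pi p,\hat\Pi p)$, $x^*:=(I_fv,P^*)$ and $z^*:=(I_hw,U^*,\eta^*)$.

\begin{lemma}\label{l:consistency}
Under Assumption \ref{a:regularity}, the residuals
\[
\mathcal R_1:=M\partial_tx^*+Kx^*+Jx^*+B^*z^*-f,\qquad\mathcal R_2:=\partial_tz^*-Az^*-Bx^*-g
\]
satisfy $\|\mathcal R_1\|_{K'}+\|\mathcal R_2\|_H\le C\MM(\tau^k+h^r)$ on $[0,T]$. Moreover,
\begin{equation}\label{eq:smooth}
\|\partial_t^{k+1}x^*\|_M+\|\partial_t^kx^*\|_K+\|\partial_t^kB^*z^*\|_{K'}+\|\partial_t^kz^*\|_H+\|\partial_t^{k+1}z^*\|_H+\|\partial_t^k(Az^*+Bx^*)\|_H\le C\MM .
\end{equation}
\end{lemma}

\begin{proof}
Traces of $H^1$ functions lie in $L^4(\Gamma)$. Hence \eqref{eq:geometry} gives, for $\xi$ in $H^1$ of either subdomain,
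\begin{equation}\label{eq:omitted}
|\dual{\mathbf t(U)}{\xi}_{\Gamma\setminus\Gamma_*}|\le C\tau^k\|U\|_2\|\xi\|_1 .
\end{equation}
Let $\mathbf d:=(U^*,\eta^*)-(I_hU,(I_hU)_\parallel)$. By \eqref{eq:ritz},
\[
a_h(\mathbf d,(\xi,\zeta))=(\sigma^E(U-I_hU),\DD\xi)-\dual{\mathbf t(U-I_hU)}{\xi_\parallel-\zeta}_{\Gamma_*}-\dual{\mathbf t(U)}{\xi}_{\Gamma\setminus\Gamma_*}.
\]
Interpolation estimates and \eqref{eq:omitted} yield
\begin{equation}\label{eq:ritzerror}
a_h(\mathbf d,\mathbf d)^{1/2}\le C(\tau^k+h^r)\|U\|_{r+1},
\end{equation}
and the same holds for time derivatives. The definitions also imply that $\mathbf t_h(U^*,\eta^*)=\Pi_Y\mathbf t(U)$, that $GP^*$ is the $L^2$ projection of $\nabla p$ onto $V_h^p$, and that $b(P^*,\xi)=\alpha(p,\nabla\cdot\xi)+\dual{p}{\xi\cdot n}_\Gamma$ for $\xi\in W_h$.

Set $e_v=I_fv-v$ and $e_w=I_hw-w$. By \eqref{eq:elast}, \eqref{eq:traction} and \eqref{eq:ritz}, the first component of $\mathcal R_2$ is the $L^2$ projection of $\partial_te_w$ onto $W_h$. By the slip condition in \eqref{eq:traction}, the other two components are
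\[
\partial_t\mathbf d+\big(0,\Pi_Y(e_w-e_v)_\parallel\big).
\]
The error $e_w$ also obeys a bound of the form \eqref{eq:If}. Thus \eqref{eq:ritzerror} gives $\|\partial_t^j\mathcal R_2\|_H\le C\MM(\tau^k+h^r)$ for $0\le j\le k$.

For the flow equations, the properties of $I_q$ and the flux conditions give
\[
(\nabla\cdot q,\psi)=-(I_qq,G\Psi)-\dual{\hat\psi}{(v-w)\cdot n}_\Gamma .
\]
Subtracting the weak forms of \eqref{eq:stokes} and \eqref{eq:darcy}, we find
\begin{align*}
\dual{\mathcal R_1}{y}={}&\rho_f(\partial_te_v,\phi)+2\mu_f(\DD e_v,\DD\phi)+(p_f-\Pi_fp_f,\nabla\cdot\phi)+\dual{\hat\Pi p-p}{\phi\cdot n}_\Gamma\\
&-\dual{\mathbf t(U)}{\phi}_{\Gamma\setminus\Gamma_*}+(I_qq-q,G\Psi)+b(\Psi,e_w)-\dual{\hat\psi}{e_v\cdot n}_\Gamma .
\end{align*}
By \eqref{eq:poincare}, \eqref{eq:If} and \eqref{eq:omitted}, each term is at most $C\MM(\tau^k+h^r)\|y\|_K$.

In \eqref{eq:smooth}, the third term is bounded by means of \eqref{eq:poincare} and the formula $\dual{B^*z^*}{y}=b(\Psi,I_hw)+\dual{\mathbf t(U)}{\phi}_{\Gamma_*}$. For the last term we write $Az^*+Bx^*=\partial_tz^*-g-\mathcal R_2$ and note that $\|\partial_t^kg\|_H\le C\MM$ by \eqref{eq:elast}. The remaining terms are bounded by the stability of the projections.
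\end{proof}

We extend $x^*$ and $z^*$ to $t<0$ by their Taylor polynomials of degree $k$ at $t=0$. The error in the starting values is
\[
\II_0:=\II(x_h-\pi x^*,\,z_h-\pi z^*).
\]
It vanishes if these polynomials are used as starting values. In particular, zero starting values are exact for a motion that starts smoothly from rest. For $k=1$, the constant starting values $x^*(0),z^*(0)$ give $\II_0\le C\MM\tau$.

\begin{theorem}\label{th:convergence}
Suppose that \eqref{eq:parameters} and Assumption \ref{a:regularity} hold. Then, for all $\tau,h\le1$,
\begin{multline*}
\max_{1\le n\le N}\Big(\rho_f^{1/2}\|v-v_h\|+s_0^{1/2}\|p-p_h\|+\|w-w_h\|+\|U-U_h\|_1\Big)(t_n)\\
+\Big(\int_0^T\|\pi v-v_h\|_1^2+\|\pi q-q_h\|^2+\|\pi p-p_h\|^2\Big)^{1/2}
\le C(1+T)\MM\,(\tau^k+h^r)+C\II_0 .
\end{multline*}
\end{theorem}

\begin{proof}
We compare $(x_h,z_h)$ with $(\pi x^*,E\pi z^*)$. Extrapolating the second component avoids a residual in the range of $B$, which would not be bounded in $H$ uniformly in $h$.

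For $t<0$, the $k$-th derivatives of $x^*$ and $z^*$ keep their values at $t=0$, and the derivatives of order $k+1$ vanish. Hence \eqref{eq:smooth} holds for almost every $t\le T$. In particular, $g^*:=\partial_tz^*-Az^*-Bx^*$ satisfies $\|\partial_t^kg^*\|_H\le C\MM$ on $(-\infty,T)$, and it equals $g+\mathcal R_2$ for $t>0$.

Substituting $(\pi x^*,E\pi z^*)$ into \eqref{eq:scheme} gives the loads $\pi f+\hat f$ and $\pi g+\hat g$, where
\begin{align*}
\hat f&=M(\dt\pi x^*-\pi\partial_tx^*)+\pi\mathcal R_1-\delta^m\pi\big(Jx^*+(I+E)B^*z^*\big)+LSR\pi x^*,\\
\hat g&=E(\dt\pi z^*-\pi\partial_tz^*)+\pi\mathcal R_2-\delta^m\pi g^* .
\end{align*}
By \eqref{eq:nu}, \eqref{eq:filter} and Lemma \ref{l:filter},
\begin{equation}\label{eq:filtererror}
\|LSR\pi x^*\|_{K',N}\le L\nu^{-1/2}\theta^{1-k}\|\delta^k\pi x^*\|_{S,N}.
\end{equation}
We now use the bound $\|\delta^ku\|\le\tau^k\sup\|\partial_t^ku\|$, together with \eqref{eq:truncation} and Lemma \ref{l:consistency}, to obtain
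\[
\|\hat f\|_{K',N}+\|\hat g\|_{L^1(0,T;H)}\le C(T^{1/2}+T)\MM(\tau^k+h^r),\qquad\II(0,\delta^m\pi z^*)\le C\MM\tau^k .
\]
The difference $(x_h-\pi x^*,z_h-E\pi z^*)$ solves \eqref{eq:scheme} with loads $-\hat f$ and $-\hat g$, and its starting values have size at most $\II_0+C\MM\tau^k$. Theorem \ref{th:stability} bounds it by the right hand side of the claimed estimate. We conclude by the triangle inequality, using $\|E\pi z^*-\pi z^*\|_H\le C\MM\tau^k$, the projection errors and \eqref{eq:poincare}.
\end{proof}

\begin{remark}\label{r:bc}
The boundary conditions can be relaxed in two ways. On additional faces one may set only the normal or only the tangential part of $U$ to zero, with zero complementary traction, as in \cite{BYZZ}. These conditions are built into $W_h$, and the faces are counted as part of $\Gamma_U$ in the definition of $\Gamma_*$ and in Lemma \ref{l:lifting}.

One may also take $\Gamma_v=\emptyset$ if $\rho_f>0$, and $\Gamma_P=\emptyset$ if $s_0>0$. In that case we apply the scheme to the equations satisfied by $e^{-t}(x,z)$, in which $K+M$ replaces $K$ and $A-I$ replaces $A$. Inequality \eqref{eq:poincare} holds with $\|p\|$ added on the right, so \eqref{eq:nu} holds for $K+M$ with a new $\nu>0$. Lemma \ref{l:coupling} holds with $2\Lambda$, and the residuals of Lemma \ref{l:consistency} are multiplied by $e^{-t}$. Both theorems therefore apply to the weighted unknowns, with $\nu$ now depending on $\rho_f$ or $s_0$.
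\end{remark}

\subsection{Using the splitting as a preconditioner}

It was conjectured in \cite{BYZZ}, and supported by computations, that their split operator is a good preconditioner for the monolithic one. For the present discretization, Lemma \ref{l:coupling} gives a rigorous statement of this kind. Consider a monolithic backward Euler step for \eqref{eq:SDP} and eliminate $z$. The resulting operator and our preconditioner are
\[
\mathcal T:=\tau^{-1}M+K+J+\tau B^*(I-\tau A)^{-1}B,\qquad\mathcal P:=\tau^{-1}M+K+S .
\]
One application of $\mathcal P^{-1}\mathcal T$ requires one structure, one Darcy and one Stokes solve.

\begin{corollary}\label{c:gmres}
Let $c_0=\nu/(1+\nu)$ and $c_1=1+\Lambda+6\Lambda^2$. For all $\tau,h\le1$, $j$ iterations of GMRES for $\mathcal P^{-1}\mathcal T$, in the inner product of $\mathcal P$, multiply the norm of the residual by at most $(1-c_0^2/c_1^2)^{j/2}$.
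\end{corollary}

\begin{proof}
Let $z=\tau(I-\tau A)^{-1}Bx$, so that $Az+Bx=z/\tau$. By \eqref{eq:dissipative}, $\dual{B^*z}{x}\ge0$. By Lemma \ref{l:coupling}, $\|z\|_H\le3\Lambda\tau^{1/2}\|x\|_S$ and $\|B^*z\|_{S'}\le\Lambda(1+6\Lambda)\|x\|_S$. With \eqref{eq:nu} we obtain $\dual{\mathcal Tx}{x}\ge c_0\|x\|_{\mathcal P}^2$ and $|\dual{\mathcal Tx}{y}|\le c_1\|x\|_{\mathcal P}\|y\|_{\mathcal P}$. Hence $\|I-c_0c_1^{-2}\mathcal P^{-1}\mathcal T\|_{\mathcal P}^2\le1-c_0^2/c_1^2$. The claim follows from the minimal residual property, as in \cite{EES}.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

The dynamic Stokes--Biot system can be advanced to any order in time by one concurrent solve of its three constituent problems per step. Neither stability nor optimal convergence in the energy norm requires a relation between $\tau$ and $h$, a weak coupling condition, or a positive storage coefficient.

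These results concern the modified scheme \eqref{eq:scheme}, and not the original algorithms of \cite{BYZZ}. They are proved for the linear model on fixed domains with $\rho_p>0$, and we have not estimated the error in the fluid pressure. The threshold $L_0$ has not been optimized and depends on the elastic coefficients, so we make no claim of robustness as $\lambda_p\to\infty$, which is the subject of \cite{HWYZZ1}. The error constant is not uniform as $\min\{\mu_f,\kappa\}\to0$: condition \eqref{eq:parameters} then forces $\theta$ to be small, and the factor $\theta^{1-k}$ in \eqref{eq:filtererror} grows. For nearly impermeable materials, order $k$ may therefore be visible only at small time steps. Numerical experiments, which we have not performed, are needed to determine good practical values of $L$ and $\theta$.

\end{document}
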